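\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cop}{\Delta}
\newcommand{\ov}{\overline}
\newcommand{\B}{\mathcal{B}}
\def\1{_{(1)}}
\def\2{_{(2)}}
\def\3{_{(3)}}
\def\4{_{(4)}}

\begin{document}

\title{Depth two Hopf subalgebras of arbitrary Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the depth two condition means for a Hopf subalgebra $K$ of any Hopf algebra $H$ over any field. Without hypotheses on flatness or on the antipode, $K$ is left depth two if and only if it is right depth two, if and only if its dominion in $H$ is a normal Hopf subalgebra of finite index. We show that $K$ itself need not be normal, even if the antipode is an involution and $K$ is cosemisimple. The example is a non-surjective epimorphism of involutory Hopf algebras, and it answers a question of Chirvasitu. On the other hand, we prove that $K$ equals its dominion in every $H$ if $K$ has cocommutative coradical, or is weakly finite and amenable, or has a quasi-Frobenius ring of quotients. For all such $K$, depth two is equivalent to normality with finite index, although $H$ may fail to be flat over $K$.
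\end{abstract}
\maketitle

\section{Introduction}

Depth two entered algebra from subfactor theory as a substitute for normality that makes sense for any subring. A subring $B \subseteq A$ is \textit{right depth two} if $A \otimes_B A$ is isomorphic to a direct summand of some $A^n$ as an $A$-$B$-bimodule \cite{KS}. \textit{Left depth two} is the same condition for $B$-$A$-bimodules. Kadison and K\"ulshammer showed that for complex group algebras of finite groups this condition singles out the normal subgroups, and they asked about Hopf subalgebras \cite{KK}.

Kadison proved that a depth two Hopf subalgebra $K$ of a semisimple Hopf algebra $H$ is normal, over an algebraically closed field of characteristic zero \cite{K}. Burciu gave a second proof \cite{Bu}. Boltje and K\"ulshammer \cite{BK} then removed semisimplicity and the conditions on the field. Their method yields an inclusion between $HK^+$ and $K^+H$, from which stability of $K$ under an adjoint action follows when $H$ is faithfully flat over $K$. This covers all finite-dimensional $H$.

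In infinite dimension faithful flatness is a real restriction. Schauenburg showed that it can fail when antipodes are not bijective \cite{Sch}. Skryabin showed that every nonsemisimple finite-dimensional Hopf algebra lies in a Hopf algebra that is not flat over it \cite{Sk3}. In the same paper he proved that every $H$ is faithfully flat over $K$ if $K$ is semiprime noetherian of finite global dimension, or commutative and geometrically reduced.

We treat the question with no flatness assumption. The answer, Theorem~\ref{th-main}, has three parts. First, depth two on either side always says that the dominion
$$ D = \{ h \in H : h \otimes 1 = 1 \otimes h \text{ in } H \otimes_K H \} $$
is a normal Hopf subalgebra of finite index. Second, $K = D$ for every $H$ if $K$ belongs to one of three large classes. Together they contain all pointed, all cocommutative and all PI Hopf algebras, all semiprime noetherian ones, and all noetherian ones of finite Gelfand--Kirillov dimension. Third, the statement that depth two implies normality is false in general, over every field and even when $S^2 = \id$.

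For the third part we construct a proper Hopf subalgebra whose inclusion is an epimorphism. Such inclusions were known when the antipode of the smaller algebra is not bijective \cite{Sch, Ch}. Chirvasitu asked whether they exist when both antipodes are bijective \cite[Section 4]{Ch}; we show that they do.

Section~2 collects facts about dominions. Section~3 proves $K = D$ for the three classes. Its main tool is an inequality for zero products in weakly finite Hopf algebras, derived from the theory of noncommutative rank. Section~4 constructs the epimorphism with the diamond lemma. The main theorem and its corollaries are in Section~5.

\section{The dominion of a Hopf subalgebra}

The ground field $k$ is arbitrary, and unadorned tensor products are over $k$. Throughout, $K$ is a Hopf subalgebra of a Hopf algebra $H$, with dominion $D$, and $K^+ = K \cap \ker \eps$. The antipode $S$ is not assumed bijective. We call $K$ \textit{normal} if $a\1 K S(a\2) \subseteq K$ and $S(a\1) K a\2 \subseteq K$ for all $a \in H$. It has \textit{finite index} if $\dim H/HK^+ < \infty$, and it is \textit{closed} in $H$ if $K = D$. The inclusion $K \subseteq H$ is an epimorphism of algebras exactly when $D = H$.

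We use the standard bijections
\begin{align*}
\beta &: H \otimes_K H \to H \otimes H/K^+H, & a \otimes b &\mapsto ab\1 \otimes \ov{b\2}, \\
\gamma &: H \otimes_K H \to H/HK^+ \otimes H, & a \otimes b &\mapsto \ov{a\1} \otimes a\2 b.
\end{align*}
Their inverses are $a \otimes \ov b \mapsto aS(b\1) \otimes b\2$ and $\ov a \otimes b \mapsto a\1 \otimes S(a\2) b$. The next lemma is known; compare \cite[Lemma 4.4]{Sk2} and \cite[Lemma 1.2]{HTWZ}.

\begin{lemma}\label{lem-dom}
For $h \in H$, each of the equations
$$ h\1 \otimes \ov{h\2} = h \otimes \ov 1 \ \text{ in } H \otimes H/K^+H, \qquad \ov{h\1} \otimes h\2 = \ov 1 \otimes h \ \text{ in } H/HK^+ \otimes H $$
is equivalent to $h \in D$. The dominion is a subbialgebra containing $K$, and it commutes with extension of the ground field. Moreover $HD^+ = HK^+$ and $D^+H = K^+H$, and $D = H$ if and only if $HK^+ = H^+$.
\end{lemma}
\begin{proof}
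Apply $\beta$ and $\gamma$ to $h \otimes 1 = 1 \otimes h$. The first equation shows that $D$ is a left coideal, and the second that it is a right coideal. It is a subalgebra by its definition. Applying $\eps$ to the factor $H$ gives $D^+ \subseteq K^+H$ and $D^+ \subseteq HK^+$. The remaining claims follow at once.
\end{proof}

Two elementary facts will be used more than once. First, a nonzero right coideal $J$ of $K$ contains an element $z$ with $\eps(z) = 1$, so $1 = z\1 S(z\2) \in JK$. Second, let $u = (u_{ij})$ be the coefficient matrix of a finite-dimensional comodule, and apply $S$ to matrices entrywise. Since $u^{-1} = S(u)$, we have
\begin{equation}\label{eq-inv}
S^2(u)^{-1} = S^3(u), \qquad (S^2(u)^t)^{-1} = S(u)^t .
\end{equation}

The following argument on common denominators also appears, in slightly different forms, in \cite[Proposition 3.2]{Sc} and \cite[Lemma 3.1]{HTWZ}.

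\begin{lemma}\label{lem-den}
Suppose that $S$ is injective on $K$. Let $C$ be a finite-dimensional right coideal of $H$. If $Cz \subseteq K$ for some nonzero $z \in K$, then $C \subseteq K$.
\end{lemma}
\begin{proof}
The set $J = \{ z \in K : Cz \subseteq K \}$ is a nonzero right ideal. Let $\cop(c_j) = \sum_i c_i \otimes u_{ij}$ for a basis $(c_j)$ of $C$. For $z \in J$ we have $\cop(c_j z) \in K \otimes K$, so
$$ \textstyle\sum_i \ov{c_i z\1} \otimes S^2(u_{ij}) S^2(z\2) = 0 \quad \text{in } H/K \otimes H. $$
By (\ref{eq-inv}), $\ov{c_i z\1} \otimes S^2(z\2) = 0$ for each $i$. As $S^2$ is injective on $K$, it follows that $J$ is a right coideal. Hence $1 \in JK = J$.
\end{proof}

\section{Closed Hopf subalgebras}

In this section all hypotheses concern $K$; the Hopf algebra $H$ is arbitrary.

\subsection{Pointed Hopf subalgebras}
By Skryabin's theorem quoted in the introduction, $H$ need not be flat over a pointed $K$. A splitting exists nevertheless.

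\begin{theorem}\label{th-pointed}
A pointed Hopf subalgebra $K$ is a direct summand of $H$ as a right $K$-module. A Hopf subalgebra with cocommutative coradical is closed.
\end{theorem}
\begin{proof}
Let $K$ be pointed, with group of grouplikes $G$. Write the coradical of $H$ as $kG \oplus C$, where $C$ is the sum of the other simple subcoalgebras. Right multiplication by $g \in G$ is a coalgebra automorphism preserving $kG$, so $CG = C$. The subcoalgebra $CK$ is an image of $C \otimes K$, so its coradical lies in $CG = C$ \cite[5.1.10, 5.3.5]{M}. Thus $CK \cap K = 0$. Put
$$ L_0 = K \oplus CK, \qquad L_n = \cop^{-1}(L_0 \otimes H + H \otimes L_{n-1}). $$
The $L_n$ are right $K$-submodules. They form an exhaustive coalgebra filtration, because $L_0$ contains the coradical.

Call a functional $e$ \textit{invariant} if $e(hz) = e(h)\eps(z)$ for $z \in K$. Let $e_0 \in L_0^*$ be the invariant idempotent equal to $\eps$ on $K$ and to $0$ on $CK$. For $n \geq 1$ the quotient $M_n = L_n/L_{n-1}$ is an $L_0$-bicomodule. It is the direct sum of four $K$-submodules $M_n^{ij}$, $i,j \in \{0,1\}$, on which $e_0$ acts by $i$ through the left coaction and by $j$ through the right coaction. If $i = 1$ or $j = 1$, then $M_n^{ij}$ is a Hopf module over $K^{\rm cop}$ or over $K$. The antipode of $K$ is bijective, so these three summands are free $K$-modules.

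We extend $e_0$ inductively to invariant idempotents $e_n \in L_n^*$. Let $L_n' \subseteq L_n$ be the preimage of $M_n^{10} \oplus M_n^{01}$. By freeness, $e_{n-1}$ extends to an invariant functional on $L_n'$. Extend this linearly to $f \in L_n^*$. The functional $g = f^2 - f$ lies in the square zero ideal $L_{n-1}^\perp$ and commutes with $f$, so it vanishes on $L_n'$. Hence $e_n = f + (1-2f)g$ is an idempotent that agrees with $f$ on $L_n'$.

To see that $e_n$ is invariant, consider the idempotents
$$ E'(h \otimes z) = e_n(hz), \qquad E(h \otimes z) = e_n(h) \eps(z) $$
of $(L_n \otimes K)^*$. Their difference $\delta = E' - E$ vanishes on $L_n' \otimes K$. So $\delta^2 = 0$, and therefore $\delta = E\delta + \delta E$. On $M_n^{00} \otimes K$ this reads $\delta = 0$, and on $M_n^{11} \otimes K$ it reads $\delta = 2\delta$. Thus $\delta = 0$.

We obtain an invariant idempotent $e \in H^*$. The map $p(h) = e(h\1) h\2 e(h\3)$ is a $K$-linear projection that preserves each $L_n$. It satisfies $p(L_0) = K$ and $p(L_n)/p(L_{n-1}) \cong M_n^{11}$. These quotients are free, so $K$ is a direct summand of $p(H)$, and hence of $H$.

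Let $r : H \to K$ be a right $K$-linear retraction. Applying $a \otimes b \mapsto r(a)b$ to $h \otimes 1 = 1 \otimes h$ gives $h = r(h)$. So a pointed $K$ is closed. If the coradical of $K$ is cocommutative, then $K$ becomes pointed over the algebraic closure, and Lemma~\ref{lem-dom} applies.
\end{proof}

\subsection{Zero products}
A ring is \textit{weakly finite} if $AB = I$ implies $BA = I$ for square matrices over it. Noetherian rings, PI algebras and subrings of weakly finite rings have this property. The antipode of a weakly finite Hopf algebra is injective \cite[Theorem A(i)]{Sk1}.

We need the following theorem on noncommutative rank \cite{FR, IQS}. Let $\B$ be a space of $n \times n$ matrices over an algebraically closed field, and put
\begin{equation}\label{eq-def}
\delta = \max \{ \dim Y - \dim \B Y : Y \text{ a subspace of } k^n \}.
\end{equation}
\textit{Then, for some $d \geq 1$, there is a $d \times d$ block matrix with blocks in $\B$ whose rank is $d(n - \delta)$.} The passage from $P$ to $Y_0$ in the next proof is modelled on the Wong sequence argument of those papers.

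\begin{prop}\label{prop-zero}
Let $K$ be a weakly finite Hopf algebra and $F$ a finite-dimensional right coideal. Let $Z, Y \subseteq F^r$ be subspaces such that $\sum_i z_i y_i = 0$ for all $z \in Z$ and $y \in Y$. Then $\dim Z + \dim Y \leq r \dim F$.
\end{prop}
\begin{proof}
Let $Y_i$ consist of the $i$th coordinates of those $y \in Y$ whose earlier coordinates vanish. Let $Z_i$ consist of the $i$th coordinates of those $z \in Z$ whose later coordinates vanish. Then $Z_iY_i = 0$, and the dimensions of the $Y_i$ and of the $Z_i$ add up to $\dim Y$ and $\dim Z$. So we may assume $r = 1$. We may also assume $k$ algebraically closed: for a finite extension $k'$ of $k$, the algebra $K \otimes k'$ embeds in a matrix algebra over $K$.

Identify $F$ with $k^n$ by a basis $(f_j)$, and let $\cop(f_j) = \sum_i f_i \otimes u_{ij}$. Let $\B$ be the space of matrices $b_\lambda = (\lambda(f_if_j))$ for $\lambda \in K^*$. Then $zy = 0$ in $K$ if and only if $z^t b y = 0$ for all $b \in \B$. So it suffices to show that the number $\delta$ in (\ref{eq-def}) is zero.

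Suppose $\delta > 0$. Let $Y$ now be a subspace of least dimension $a$ attaining the maximum, and let $Z = (\B Y)^\perp$. Then $Y \neq 0$, $Z \neq 0$ and $ZY = 0$. We will show that $Y$ is a right coideal. This gives $1 \in YK$ and so $Z = 0$, a contradiction.

Put $v = S^2(u)$. Both $v$ and $v^t$ are invertible by (\ref{eq-inv}). Applying $(\lambda \otimes S^2)\cop$ to $zy = 0$ gives $z^t v^t b_\lambda v y = 0$ for $z \in Z$ and $y \in Y$. Thus every $b \in \B$ maps $P$ into $R$, where
$$ P = v(Y \otimes K), \qquad R = (v^t)^{-1}(\B Y \otimes K) $$
are submodules of the right module $K^n$. The module $R$ is free of rank $a - \delta$, and $P$ has a free complement $P'$ of rank $n - a$.

Let $\Omega$ be a block matrix of rank $d(n-\delta)$ as above. As an endomorphism of $K^{nd}$ it factors as
$$ P^d \oplus P'^d \stackrel{\alpha}{\longrightarrow} R^d \oplus P'^d \stackrel{\alpha'}{\longrightarrow} K^{nd}, \qquad \alpha(p,p') = (\Omega p, p'), \quad \alpha'(q,p') = q + \Omega p'. $$
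The middle module is free of rank $d(n-\delta)$. There are scalar matrices $L, L'$ for which $L \Omega L'$ is the identity matrix of this size. By weak finiteness $L\alpha'$ and $\alpha L'$ are invertible. So $\alpha$ is surjective and $\alpha'$ is injective, which gives
\begin{equation}\label{eq-wong}
\Omega(P^d) = R^d, \qquad \ker \Omega \subseteq P^d.
\end{equation}

Let $Y_0 = P \cap k^n$ and $R_0 = R \cap k^n$, so that $\B Y_0 \subseteq R_0$. Given $q \in R_0^d$, write $q = \Omega p$ with $p \in P^d$, and let $y = \eps(p) \in k^{nd}$. Then $\Omega y = q$, so $y - p \in \ker \Omega$, and $y \in Y_0^d$ by (\ref{eq-wong}). Hence $\Omega$ maps $Y_0^d$ onto $R_0^d$. The kernel of this map is the whole kernel of $\Omega$ on $k^{nd}$, of dimension $d\delta$. So $\dim Y_0 - \dim R_0 = \delta$, and $Y_0$ attains the maximum in (\ref{eq-def}).

Since $\eps(P) = Y$, we have $Y_0 \subseteq Y$, and minimality gives $Y_0 = Y$. Therefore $(\id \otimes S^3)\cop(y) = v^{-1}y \in Y \otimes K$ for all $y \in Y$. As $S$ is injective, $Y$ is a right coideal.
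\end{proof}

\subsection{Amenability and rings of quotients}
We call $K$ \textit{amenable} if, for each finite-dimensional subspace $V \subseteq K$ and each $\eta > 0$, there is a nonzero finite-dimensional right coideal $F$ with
$$ \dim (F + VF + FV) \leq (1 + \eta) \dim F. $$
See \cite{Ba} for related notions. If all finitely generated subalgebras of $K$ have subexponential growth, then $K$ is amenable: enlarge $V$ to a subcoalgebra containing $1$, and take a suitable $F = V^n$.

\begin{theorem}\label{th-amen}
The Hopf subalgebra $K$ is closed in $H$ in each of these cases:
\begin{enumerate}
\item $K$ is weakly finite and amenable;
\item $K$ has a two-sided classical ring of quotients that is quasi-Frobenius.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases $K$ is weakly finite, so $S$ is injective on $K$. Let $C \subseteq D$ be a finite-dimensional right coideal, with basis $c_1, \ldots, c_s$. By Lemmas~\ref{lem-dom} and~\ref{lem-den}, it suffices to show that the right ideals $T_j = \{ z \in K : c_j z \in K \}$ have nonzero intersection.

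Fix $j$. We have $\ov{c_j} \otimes 1 = 0$ in $(H/K) \otimes_K H$. Tensor with $H$ a free presentation of the right $K$-module $H/K$ in which $\ov{c_j}$ is the first generator. This yields a row $\nu \in (H/K)^r$ with first entry $\ov{c_j}$, an $r \times m$ matrix $A$ over $K$, and a column $y \in H^m$, such that $\nu A = 0$ and $Ay = e_1$. Here $e_1$ is the first standard column. We retain two consequences:
\begin{align}
& \text{if } x \in K^r \text{ is a row and } xA = 0, \text{ then } x_1 = 0; \label{eq-left} \\
& \text{if } z \in K \text{ and } e_1 z \in AK^m, \text{ then } z \in T_j. \label{eq-right}
\end{align}

(1) Let $V \subseteq K$ be a finite-dimensional subcoalgebra containing $1$ and the entries of all $s$ matrices $A$. Choose $F$ for $V$ and $\eta$. Put $f = \dim F$ and $F' = VF + FV$, which is a right coideal containing $F$. For a $p \times q$ matrix $M$ with entries in $V$, let $\row M = \dim F^pM$ and $\col M = \dim MF^q$.

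The rows $x \in F^p$ with $xM = 0$ form a space of dimension $pf - \row M$ that annihilates $MF^q \subseteq F'^p$. Proposition~\ref{prop-zero} for $F'$ gives the first inequality below. The second follows in the same way from the columns killed by $M$:
$$ \col M \leq \row M + p\eta f, \qquad \row M \leq \col M + q \eta f. $$
Let $A'$ be $A$ with its first row deleted. By (\ref{eq-left}), $\row A = \row A' + f$. Hence
$$ \col A - \col A' \geq f - (m + r)\eta f. $$
The left side is the dimension of the kernel of the projection $AF^m \to A'F^m$. This kernel consists of columns $e_1z$ with $z \in F'$. By (\ref{eq-right}), $T_j \cap F'$ has codimension at most $(m + r + 1)\eta f$ in $F'$. The numbers $m$, $r$ and $s$ do not depend on $\eta$. So for small $\eta$ the sum of the $s$ codimensions is less than $\dim F'$, and $\bigcap_j T_j \neq 0$.

(2) Let $E$ be the ring of quotients. Clearing left denominators shows that (\ref{eq-left}) holds for rows over $E$. So $xA \mapsto x_1$ is a well-defined left $E$-linear map $E^rA \to E$. By self-injectivity it extends to $E^m$, which gives a column $w \in E^m$ with $Aw = e_1$. Clearing right denominators and using (\ref{eq-right}), we find a regular element of $K$ in $T_j$. Finitely many regular elements have a regular common right multiple.
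\end{proof}

The use of a ring of quotients in (2) is close to \cite[Lemma 2.5]{HTWZ}, which treats epimorphic subalgebras with semisimple ring of quotients.

\section{An epimorphism of involutory Hopf algebras}

\subsection{A Hopf algebra with a monomial basis}
Let $T$ be the free algebra on generators $x^i_{ab}, y^i_{ab}$, where $i \in \mathbb{Z}/3$ and $a,b \in \{1,2,3\}$. Let $s_{abc}$ be the sign of the permutation $(a,b,c)$, or zero if two indices agree. Let $S$ be the anti-automorphism of $T$ with $S(x^i_{ab}) = y^i_{ba}$ and $S(y^i_{ab}) = x^i_{ba}$. We define $U$ to be the quotient of $T$ by the \textit{column relations}
\begin{gather}
\sum_c x^i_{ac} y^i_{bc} = \delta_{ab}, \qquad \sum_c y^i_{ac} x^i_{bc} = \delta_{ab}, \label{eq-unit} \\
\sum_{c,d} s_{cdf}\, x^i_{ac} x^{i+1}_{bd} = \sum_g s_{abg}\, y^{i+2}_{gf}, \label{eq-cof}
\end{gather}
and by their images under $S$, the \textit{row relations}.

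Equation (\ref{eq-cof}) is a cofactor identity shared among three matrices. Thus $U$ is a variant of Manin's Hopf algebra of the polynomial ring in three variables. That algebra was analysed with the diamond lemma by Raedschelders and Van den Bergh \cite{RV}, and Bichon did the same for (\ref{eq-unit}) and its row version \cite{Bi}.

It helps to describe the relations by linear maps. Let $X_i, Y_i$ be six copies of $k^3$, each with basis $e_1,e_2,e_3$. A word $W$ in these six letters also denotes the corresponding tensor product. A monomial of $T$ has a \textit{type} $W$, a word of row indices and a word of column indices. Hence there is a bilinear map $[\;|\;] : W^* \times W \to T$ taking pairs of basis vectors to monomials. For a linear map $\theta : W \to W'$ put
$$ r_\theta(\xi, \omega) = [\xi\theta \,|\, \omega] - [\xi \,|\, \theta\omega] \qquad (\xi \in W'^*,\ \omega \in W). $$
For composable maps we have
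\begin{equation}\label{eq-comp}
r_{\pi\iota}(\xi,\omega) = r_\iota(\xi\pi, \omega) + r_\pi(\xi, \iota\omega).
\end{equation}
Up to sign, the column relations are the values of $r_\theta$ on basis vectors for the \textit{raising maps}
$$ k \to X_iY_i \ \text{ and } \ k \to Y_iX_i,\ \ 1 \mapsto \sum_c e_c \otimes e_c; \qquad Y_{i+2} \to X_iX_{i+1},\ \ e_f \mapsto \sum_{c,d} s_{cdf}\, e_c \otimes e_d . $$
The row relations arise likewise from the \textit{lowering maps}. These are the standard pairings $X_iY_i \to k$ and $Y_iX_i \to k$, and
$$ Y_{i+1}Y_i \to X_{i+2}, \qquad e_b \otimes e_a \mapsto \sum_f s_{abf}\, e_f. $$

Make $T$ a bialgebra by $\cop(x^i_{ab}) = \sum_c x^i_{ac} \otimes x^i_{cb}$ and $\eps(x^i_{ab}) = \delta_{ab}$, and likewise for $y^i$. The values of any $r_\theta$ span a coideal, so $U$ is a bialgebra. By (\ref{eq-unit}) and its image under $S$, the map $S$ induces an antipode on $U$. Clearly $S^2 = \id$.

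\begin{prop}\label{prop-basis}
A basis of $U$ is given by the monomials that contain no factor of the form
\begin{align}
& x^i_{a3}y^i_{b3}, && y^i_{a1}x^i_{b1}, && x^i_{ac}x^{i+1}_{bd} \quad (c > d), \label{eq-lc} \\
& x^i_{3b}y^i_{3a}, && y^i_{1b}x^i_{1a}, && y^{i+1}_{db}y^i_{ca} \quad (c > d). \label{eq-lr}
\end{align}
\end{prop}
\begin{proof}
Compare column words of a fixed type lexicographically from the left, using $1 < 2 < 3$ at a letter $X_i$ and $3 < 2 < 1$ at a letter $Y_i$. For monomials, put $m \leq m'$ in two cases. Either $m$ is shorter than $m'$; or they have the same type, and the column words of $m$ and $S(m)$ are at most those of $m'$ and $S(m')$ respectively. This partial order is compatible with multiplication and with $S$, and it has the descending chain condition. The column relations have the leading monomials (\ref{eq-lc}) and the row relations have the leading monomials (\ref{eq-lr}), each with coefficient $\pm 1$.

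For a monomial $m$, let $I_m$ be the span of the products $m_1 r m_2$ with leading monomial less than $m$, where $r$ is a defining relation and $m_1,m_2$ are monomials. By Bergman's diamond lemma \cite[Theorem 1.2]{Be}, it suffices to show that at each ambiguity $m$ the two reductions differ by an element of $I_m$.

\textit{Two column relations.} Suppose two factors from (\ref{eq-lc}) overlap in one generator. If it is a $y$, its column index would have to be both $3$ and $1$. If it is an $x$, its column index must lie in $\{1,2\} \cap \{2,3\}$. So $m$ has type $X_iX_{i+1}X_{i+2}$ and column word $321$. Let $\xi$ be the basis covector given by its row word. The two composites of raising maps
$$ k \stackrel{\kappa}{\to} Y_{i+2}X_{i+2} \stackrel{\iota}{\to} X_iX_{i+1}X_{i+2}, \qquad k \stackrel{\kappa'}{\to} X_iY_i \stackrel{\iota'}{\to} X_iX_{i+1}X_{i+2} $$
are equal, since both send $1$ to $\sum s_{cdf}\, e_c \otimes e_d \otimes e_f$. By (\ref{eq-comp}),
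$$ r_\iota(\xi, \kappa(1)) - r_{\iota'}(\xi, \kappa'(1)) = r_{\kappa'}(\xi\iota', 1) - r_\kappa(\xi\iota, 1) \in I_m . $$
Each of the two terms on the left is a signed sum of three relations multiplied by generators. Their leading column words are $321, 312, 213$ for the first term and $321, 231, 132$ for the second. In both terms $m$ has coefficient $1$. So the left side is the difference of the two reductions, up to sign and modulo $I_m$. The case of two row relations follows by applying $S$.

\textit{A column relation and a row relation.} Let $m$ have type $W$. Let $\iota : W' \to W$ and $\pi : W \to W''$ be the raising and lowering maps concerned, tensored with an identity map if necessary. Choose basis vectors $\omega \in W'$ and $\xi \in W''^*$ such that $[\xi\pi \,|\, \iota\omega]$ has leading monomial $m$.

In $r_\iota(\xi\pi,\omega)$, expand $\xi\pi$ in the basis. One term is $\pm$ the column relation applied at $m$, and the other terms lie in $I_m$. Expanding $\iota\omega$ gives the same statement for $r_\pi(\xi,\iota\omega)$ and the row relation. The coefficients of $m$ in these two elements are opposite. So by (\ref{eq-comp}) it suffices to show that $r_{\pi\iota}(\xi,\omega) \in I_m$.

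If $m$ has length two, then $\pi\iota : k \to k$ is a scalar, and $r_{\pi\iota} = 0$. If $W$ is $X_iY_iX_i$ or $Y_iX_iY_i$, then $\pi\iota$ is an identity map, and again $r_{\pi\iota} = 0$. The remaining possibilities are
\begin{align*}
Y_{i+2} &\to X_iY_iY_{i+2} \to X_iX_{i+1}, & Y_{i+2} &\to Y_{i+2}Y_{i+1}X_{i+1} \to X_iX_{i+1}, \\
Y_{i+2}Y_{i+1} &\to X_iX_{i+1}Y_{i+1} \to X_i, & Y_{i+2}Y_{i+1} &\to Y_{i+2}X_{i+2}X_i \to X_i .
\end{align*}
By the cyclic symmetry of $s_{abc}$, the first two composites equal the raising map and the last two equal the lowering map. So $r_{\pi\iota}(\xi,\omega)$ is, up to sign, a defining relation of length two. It lies in $I_m$ because $m$ has length three.
\end{proof}

\subsection{The epimorphism}
Let $K_\circ \subseteq U$ be the subalgebra generated by all $x^0_{ab}$ and $y^0_{ab}$. Let $H_\circ \subseteq U$ be the subalgebra generated by all products
$$ p\,x^2_{cd} \ \text{ and } \ p\,y^1_{cd}, \qquad \text{where } p \in \{ x^1_{ab},\ y^2_{ab} \}. $$
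Both generating sets span subcoalgebras stable under $S$, so $K_\circ$ and $H_\circ$ are Hopf subalgebras. Relation (\ref{eq-cof}) for $i = 1$ shows that $y^0_{gf} \in H_\circ$. Applying $S$, we get $K_\circ \subseteq H_\circ$.

\begin{theorem}\label{th-epi}
Over any field, $K_\circ \subseteq H_\circ$ is an epimorphism of finitely generated Hopf algebras with $S^2 = \id$. The subalgebra $K_\circ$ is stable under neither adjoint action of $H_\circ$. In particular $K_\circ \neq H_\circ$.
\end{theorem}
\begin{proof}
Let a bar denote the class in $H_\circ/H_\circ K_\circ^+$. Fix $p \in \{x^1_{ab}, y^2_{ab}\}$, and multiply (\ref{eq-cof}) for $i = 2$ by $p$ on the left. Since $p\,x^2_{ac} \in H_\circ$ and $x^0_{bd} - \delta_{bd} \in K_\circ^+$, we obtain
$$ \sum_c s_{cbf}\, \ov{p\,x^2_{ac}} = \sum_g s_{abg}\, \ov{p\,y^1_{gf}} \qquad \text{for all } a,b,f. $$
The case $a = b \neq f$ gives $\ov{p\,x^2_{ac}} = 0$ for $a \neq c$. The case $a \neq b = f$ gives $\ov{p\,y^1_{gf}} = 0$ for $g \neq f$. For distinct $a,b,f$ we get $\ov{p\,x^2_{aa}} = \ov{p\,y^1_{ff}}$, so the six diagonal classes are equal. Thus there is a class $t(p)$ with
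$$ \ov{p\,x^2_{cd}} = \ov{p\,y^1_{cd}} = \delta_{cd}\, t(p). $$
Now (\ref{eq-unit}) gives
$$ \delta_{ab}\ov 1 = \sum_c \ov{x^1_{ac}y^1_{bc}} = t(x^1_{ab}), \qquad \delta_{ab}\ov 1 = \sum_c \ov{y^2_{ac}x^2_{bc}} = t(y^2_{ab}). $$
Hence $h - \eps(h) \in H_\circ K_\circ^+$ for each generator $h$ of $H_\circ$. These elements generate $H_\circ^+$ as a left ideal, so $H_\circ K_\circ^+ = H_\circ^+$. By Lemma~\ref{lem-dom} the inclusion is an epimorphism.

The reductions of a monomial with only the upper index $0$ involve no other upper index. So $K_\circ$ is spanned by the basis monomials of Proposition~\ref{prop-basis} of this kind. Take $z = x^0_{11}y^0_{11} \in K_\circ$ and $h = x^1_{11}y^1_{11} \in H_\circ$. Then
$$ h\1 z S(h\2) = \sum_{c,d} x^1_{1c}\,y^1_{1d}\; z\; x^1_{1d}\,y^1_{1c}. $$
The terms with $(c,d) \neq (3,3)$ are distinct basis monomials. The remaining term equals $wzw$, where $w = 1 - x^1_{11}y^1_{11} - x^1_{12}y^1_{12}$. This expands into basis monomials, and none of them is the term with $(c,d) = (1,2)$. That monomial therefore occurs with coefficient $1$, so $h\1 z S(h\2) \notin K_\circ$. Applying $S$ shows that $K_\circ$ is not stable under the right adjoint action either.
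\end{proof}

\section{Depth two and normality}

We now combine the preceding sections into the main theorem.

\begin{theorem}\label{th-main}
Let $K$ be a Hopf subalgebra of a Hopf algebra $H$ over any field, and let $D$ be its dominion.
\begin{enumerate}
\item The following conditions are equivalent:
\begin{enumerate}
\item $K \subseteq H$ is right depth two;
\item $K \subseteq H$ is left depth two;
\item $HK^+ = K^+H$, and this ideal has finite codimension;
\item $D$ is a normal Hopf subalgebra of $H$ of finite index.
\end{enumerate}
\item Suppose that $K$ has cocommutative coradical, or is weakly finite and amenable, or has a two-sided classical ring of quotients that is quasi-Frobenius. Then $K$ is depth two in $H$ if and only if it is normal of finite index.
\item For every finite-dimensional Hopf algebra $Q$ there is a depth two pair $K \subseteq H$ with $H/HK^+ \cong Q$ in which $K$ is not normal. Both Hopf algebras are finitely generated with bijective antipode, and $S^2 = \id$ if this holds in $Q$.
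\end{enumerate}
\end{theorem}
\begin{proof}
(1) Assume (a), and put $Q = H/K^+H$. We begin with the augmentation argument of \cite{BK}. Applying $k \otimes_H -$ shows that $Q$ is a direct summand of a trivial right $K$-module $k^n$. So $\dim Q < \infty$ and $HK^+ \subseteq K^+H$. Hence the coideal $K^+H$ is a two-sided ideal, and $S(K^+H) \subseteq HK^+ \subseteq K^+H$. Thus $Q$ is a finite-dimensional Hopf algebra, and its antipode is bijective.

It follows that the map $a \otimes q \mapsto a\1 \otimes \ov{a\2}S(q)$ is a bijection of $H \otimes Q$. Its composite with $\beta$ is the bijection
$$ H \otimes_K H \to H \otimes Q, \qquad a \otimes b \mapsto a\1 b \otimes \ov{a\2}. $$
This is right $H$-linear, with $H$ acting on the first factor of $H \otimes Q$. Applying $- \otimes_H k$ shows that the canonical map $H/HK^+ \to Q$ is bijective. This proves (c).

Conversely, under (c) the right action of $K$ on $Q$ is trivial. So $\beta$ is an isomorphism of $H$-$K$-bimodules $H \otimes_K H \cong H^{\dim Q}$, and (a) holds. Passing to $H^{\rm op,cop}$ gives the equivalence of (b) and (c).

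Assume (c). By Lemma~\ref{lem-dom}, the subbialgebra $D$ is both the space of right coinvariants and the space of left coinvariants for the Hopf algebra map $H \to Q$. The antipode maps left coinvariants to right coinvariants, so $S(D) \subseteq D$. For $h \in D$ and $a \in H$, the right coaction of $Q$ sends $a\1 h S(a\2)$ to
$$ a\1 h\1 S(a\4) \otimes \ov{a\2 h\2 S(a\3)} = a\1 h S(a\2) \otimes \ov 1. $$
So $a\1 h S(a\2) \in D$. The left coaction gives $S(a\1) h a\2 \in D$ in the same way. Since $HD^+ = HK^+$, we obtain (d).

Finally, any normal Hopf subalgebra $N$ satisfies $HN^+ = N^+H$, by the identities $ah = a\1 h S(a\2) a\3$ and $ha = a\1 S(a\2) h a\3$. Taking $N = D$ and using Lemma~\ref{lem-dom} shows that (d) implies (c).

(2) By Theorems~\ref{th-pointed} and~\ref{th-amen} we have $K = D$. Now apply (1).

(3) Take $H = H_\circ \otimes Q$ and $K = K_\circ \otimes 1$. By Theorem~\ref{th-epi} and Lemma~\ref{lem-dom}, $HK^+ = H_\circ^+ \otimes Q = K^+H$. So (c) holds with quotient $Q$. By Theorem~\ref{th-epi}, $K$ is not normal.
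\end{proof}

\begin{remark}
The Hopf algebra $K_\circ$ is presented by (\ref{eq-unit}) and its image under $S$, for the single index $i = 0$. Over $\mathbb{C}$ it is therefore the Hopf algebra of Wang's free unitary quantum group $U_3^+$ \cite{W, Bi}. It is cosemisimple, and it is weakly finite because its Haar state is a faithful trace. So amenability cannot be omitted from part (2), and cosemisimplicity of $K$ cannot replace it.

A faithfully flat epimorphism is surjective, and for Hopf subalgebras with bijective antipodes flatness implies faithful flatness \cite[Theorem 2.1]{MW}. Hence $H_\circ$ is not flat over $K_\circ$. Flatness can thus fail over a cosemisimple Hopf subalgebra.

We do not know whether weak finiteness can be omitted from Theorem~\ref{th-amen}(1), or whether every noetherian Hopf subalgebra is closed.
\end{remark}

Weak finiteness and subexponential growth pass to subalgebras, and finitely generated PI algebras have finite Gelfand--Kirillov dimension \cite[Chapter 10]{KL}. Together with Goldie's theorem, this gives the following cases of part (2).

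\begin{cor}
A Hopf subalgebra $K \subseteq H$ is depth two if and only if it is normal of finite index, provided one of the following holds:
\begin{enumerate}
\item $K$ is pointed or cocommutative;
\item $K$ satisfies a polynomial identity, for instance is commutative or finite-dimensional;
\item $K$ is semiprime noetherian or an Ore domain;
\item $K$ or $H$ is noetherian of finite Gelfand--Kirillov dimension.
\end{enumerate}
\end{cor}

The Galois extensions over bialgebroids considered in \cite[Section 5]{K} are the depth two extensions for which $H_K$ is \textit{balanced}. This means that every additive map $H \to H$ commuting with $\End H_K$ is right multiplication by an element of $K$. For these extensions no further hypothesis is needed.

\begin{cor}
In any Hopf algebra $H$, a depth two Hopf subalgebra $K$ with $H_K$ balanced is normal of finite index.
\end{cor}
\begin{proof}
Let $h \in D$, $a \in H$ and $\alpha \in \End H_K$. Applying $x \otimes y \mapsto \alpha(x)y$ to $ah \otimes 1 = a \otimes h$ gives $\alpha(ah) = \alpha(a)h$. As $H_K$ is balanced, $h \in K$. So $K = D$, and Theorem~\ref{th-main}(1) applies.
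\end{proof}

\end{document}
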